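\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fine}{\hfill \framebox(7,7){} \medskip}

\begin{document}

\title{Lengths of the rows of the Betti tables of Segre embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

{\small {\bf Abstract.}
We study the syzygy groups $K_{p,q}$ of the Segre embedding of
$\PP^{n_1}\times\dots\times\PP^{n_d}$. For every $d$ and $q$ we find the largest
$p$ with $K_{p,q}\neq 0$, for all but finitely many $(n_1,\dots,n_d)$. When all
the $n_i$ exceed an explicit bound depending only on $q$, we find all the $p$
with $K_{p,q}\neq 0$, for any number of factors.}

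\section{Introduction}

We work over ${\bf C}$. Let $n_1\geq\dots\geq n_d\geq 1$ and let $V_i$ be a vector
space of dimension $v_i=n_i+1$. Put
$$X=\PP(V_1)\times\dots\times\PP(V_d),\qquad L=\OO(1,\dots,1),\qquad
U=H^0(L)=V_1\otimes\dots\otimes V_d,$$
and $u=\dim U=v_1\cdots v_d$. Let $G=\oplus_n H^0(L^n)$. Following Green \cite{Gr},
write
$$K_{p,q}=\operatorname{Tor}^{\Sym U}_p(G,{\bf C})_{p+q}.$$
For fixed $q$, the dimensions of these groups form the $q$-th row of the Betti
table. Property $N_p$ says that $K_{i,q}=0$ for $i\leq p$ and $q\geq 2$. The
general problem is to decide which $K_{p,q}$ are nonzero.

The earlier results closest to ours are the following. (See \cite{Sn} for
finiteness results of another kind.)

\smallskip
{\it Case $d=2$:}

\begin{theorem}\label{LPW} {\bf (Lascoux, Pragacz--Weyman)} \cite{La}, \cite{PW}.
Let $d=2$ and $1\leq q\leq n_2$. Then $K_{p,q}\neq0$ if and only if
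$q^2\leq p\leq q(n_1+n_2-q)$.
\end{theorem}

{\it Case $d\geq 3$:}

\begin{theorem}\label{Ru} {\bf (Rubei)} \cite{Ru1}, \cite{Ru2}.
For $d\geq3$ the bundle $L$ has Property $N_3$ and does not have Property $N_4$.
\end{theorem}

\begin{theorem}\label{ORS} {\bf (Oeding--Raicu--Sam)} \cite{ORS}.

a) $K_{p,1}\neq 0$ for $1\leq p\leq v_1\cdots v_{d-1}+n_d-2$.

b) If all $n_i=1$, then $K_{p,q}\neq0$ if and only if $0\leq q\leq d-1$ and
$2^{q+1}-2\leq p+q\leq 2^d-2^{d-q}$.
\end{theorem}

Theorem \ref{Ru} locates the beginning of the second row, and \cite{ORS} also
gives a lower bound for the beginning of every row, for arbitrary $n_i$. We show
that the ends of the rows are governed by the following numbers.

\begin{definition}\label{adm}
Let $1\in I\subset\{1,\dots,d\}$, $k=\max I$, and let $t,r\geq 0$ be integers. The
triple $(I,t,r)$ is $q$-admissible if
$$q=\sum_{i\notin I}n_i+(|I|-1)t+r,\qquad t+r\leq n_k,$$
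and $t=r=0$ in case $I=\{1\}$. We put
$$\delta(I,t,r)=t+r+(v_k-t-r)\Big(\prod_{i\in I-\{k\}}(v_i-t)-r\Big)$$
and we call $\delta_q=\delta_q(X)$ the minimum of $\delta(I,t,r)$ over the
$q$-admissible triples.
\end{definition}

Such triples exist exactly for $0\leq q\leq n_2+\dots+n_d$; the other rows are
zero. Our results are the next two theorems.

\begin{theorem}\label{finite}
Fix $d$ and $q$, and consider the $(n_1,\dots,n_d)$ with $q\leq n_2+\dots+n_d$.

a) For all of them, $K_{p,q}\neq0$ for $p=u-q-\delta_q$.

b) For all but finitely many of them, $K_{p,q}=0$ for every $p>u-q-\delta_q$.
\end{theorem}

\begin{theorem}\label{large}
Let $d\geq3$, $q\geq1$ and $e=\min(d,q+3)$. Suppose $n_d\geq 2e(q+1)^e$. Then
$$K_{p,q}\neq 0\quad\Longleftrightarrow\quad q^2\leq p\leq u-q-\delta_q .$$
\end{theorem}

For instance, the second row of $(\PP^n)^d$ is nonzero exactly for
$$\begin{array}{ll}
4\leq p\leq 3n^2+3n-2 & \mbox{if } d=3,\ n\geq 162,\\[2pt]
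4\leq p\leq 2\big((n+1)^{d-1}+n-3\big)\quad & \mbox{if } d\geq4,\ n\geq 2430.
\end{array}$$
For fixed $d\geq 3$ and $q$, the $q$-th row of $(\PP^n)^d$ has length
$$\Big(q+\Big\lfloor \frac{q}{d-1}\Big\rfloor\Big)n^{d-1}+O(n^{d-2}).$$
The triple $(\{1,\dots,d\},0,q)$ gives the end of the row for the two-factor
variety $\PP(V_1\otimes\dots\otimes V_{d-1})\times\PP(V_d)$, which contains $X$. The
additional term $\lfloor q/(d-1)\rfloor$ comes from the triples with $t>0$.

The coordinate ring of $(\PP^n)^d$ is Gorenstein, so Theorem \ref{large} also
determines its last rows. Thus for $d=3$ and $n\geq162$ the row $2n-2$ begins at
$p+q=n^3-n$, while the lower bound of \cite{ORS} is $n^3-n^2+2$.

We expect that there are no exceptions in Theorem \ref{finite} b), but we do not
prove this, and outside the range of Theorem \ref{large} our proof gives no
explicit bound for them. The formula agrees with Theorems \ref{LPW} and
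\ref{ORS} b) and with the table of $\PP^2\times\PP^2\times\PP^1$ in \cite{ORS}.

The vanishing starts from the induction on $d$ used in \cite{ORS}. That induction
loses nothing when the Young diagram attached to some factor has enough long rows.
We exclude the other diagrams by an estimate for the Laplacian of the Koszul
complex and, in the presence of small factors, by a finite generation argument.
Computing a Laplacian through Casimir operators goes back to Kostant \cite{Ko}; for
two factors it corresponds to the work of Friedman and Hanlon \cite{FH} on
chessboard complexes. Hermitian estimates are applied to Veronese embeddings in
\cite{Vu}. For the nonvanishing we use subvarieties and duality, an idea of Ein and
Lazarsfeld \cite{EL}.

\section{A preliminary proposition}

Let $\mu=(\mu^1,\dots,\mu^d)$ be a tuple of partitions. We say that $\mu$ is a
{\em constituent} of a representation of $\prod GL(V_k)$ if
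$\bigotimes S_{\mu^k}V_k$ occurs in it. For the formulas of Cauchy and Pieri and for
Bott's theorem we refer to \cite{We}. In this section the $v_k$ need not be ordered.

\begin{proposition}\label{lap}
Let $d\geq3$, $q\geq1$ and $0\leq t<v\leq\min v_k$. Let $\mu$ be a constituent of
$K_{p,q}$ with $\mu^k_{t+1}\leq 2qu/v^2$ for all $k$. Then
$$p+q\leq u-\prod_k(v_k-t)+\big(2d(q+1)^d-2q\big)\frac{u}{v^2}.$$
\end{proposition}

{\em Proof.} For $b=(b_1,\dots,b_d)$ with $b_k\geq0$, let $H_p(b)$ be the homology
at $C=\wedge^pU\otimes\bigotimes_k\Sym^{b_k}V_k$ of the Koszul complex of
$\bigotimes_k\Sym V_k$ with respect to $U$. Thus $K_{p,q}=H_p(q,\dots,q)$. For
$S\subset\{1,\dots,d\}$ put $V_S=\bigotimes_{k\in S}V_k$. We first prove that, if
all $b_k\leq q$ and $\kappa$ is a constituent of $H_p(b)$, then
\begin{equation}\label{cas}
p\leq\sum_{1\leq|S|\leq d-2}q^{|S|}\dim V_S+q^{d-1}\sum_k\kappa^k_1 .
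\end{equation}

Choose an orthonormal basis $x^k_i$ for each $V_k$. Give $\Sym V_k$ the Hermitian
product for which $D^k_i=\partial/\partial x^k_i$ is adjoint to $x^k_i$; in each
degree it is a multiple of the product induced by the tensor power. For a
multi-index $I=(i_1,\dots,i_d)$ put $x_I=\prod x^k_{i_k}$ and $D_I=\prod D^k_{i_k}$.
Let $\varepsilon_I$ be exterior multiplication by $x_I\in U$ and let $\iota_I$ be its
adjoint. The differential and its adjoint are the equivariant maps
$\partial=\sum\iota_I\otimes x_I$ and $\partial^*=\sum\varepsilon_I\otimes D_I$. We have
$$\partial\partial^*+\partial^*\partial=\sum_I x_ID_I+
\sum_{I,J}\varepsilon_I\iota_J\otimes(D_Ix_J-x_JD_I).$$
Expanding $D_Ix_J=\prod_k(\delta_{i_kj_k}+x^k_{j_k}D^k_{i_k})$, we get on $C$
\begin{equation}\label{delta}
\partial\partial^*+\partial^*\partial=b_1\cdots b_d+p+\sum_{1\leq|S|\leq d-1}F_S,
\qquad F_S=\sum_{I,J}E_{IJ}\otimes\prod_{k\in S}x^k_{j_k}D^k_{i_k}.
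\end{equation}
In $F_S$ the multi-indices $I,J$ run over the basis of $V_S$, and the matrix units
$E_{IJ}\in\mathfrak{gl}(V_S)$ act on $\wedge^pU=\wedge^p(V_S\otimes V_{S^c})$.

Embed $\Sym^{b_k}V_k$ in $V_k^{\otimes b_k}$. Then $F_S$ is the restriction of a sum
of $\prod_{k\in S}b_k\leq q^{|S|}$ operators, one for each choice of a tensor position
for every $k\in S$. Each of them is a copy of the self-adjoint operator
$\Omega=\sum E_{IJ}\otimes E_{JI}$ on $\wedge^pU\otimes V_S$. Now
$\wedge^pU=\bigoplus S_\lambda V_S\otimes S_{\lambda'}V_{S^c}$. Being half of a
difference of Casimir operators, $\Omega$ acts on $S_\lambda V_S\otimes V_S$ with
eigenvalues $\lambda_i-i+1$, where $i$ is a row to which a box can be added. So on
this summand $\Omega\geq-\lambda'_1\geq-\dim V_S$.

Take a unit vector $\alpha$ in the $\kappa$-isotypic part of $C$ with
$\partial\alpha=\partial^*\alpha=0$. For every $S$ we get
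$\langle F_S\alpha,\alpha\rangle\geq-q^{|S|}\dim V_S$. If $S^c=\{k\}$, then by Pieri's
formula $\alpha$ involves only those $\lambda$ with $\lambda'\subset\kappa^k$, so
$\langle F_S\alpha,\alpha\rangle\geq-q^{d-1}\kappa^k_1$. Now (\ref{delta}) gives
(\ref{cas}).

Next write $V_k=V'_k\oplus V''_k$ with $\dim V'_k=t$, and put $U''=\bigotimes V''_k$.
Filter the Koszul complex by the total degree of the polynomial factor in the
variables of the $V'_k$. The homology of the associated graded complex is the tensor
product of $\wedge(U/U'')\otimes\bigotimes\Sym V'_k$ with the Koszul homology of
$V''_1,\dots,V''_d$. The first factor is a polynomial representation of
$\prod GL(V''_k)$, and $S_{\mu^k}V_k$ contains
$S_{(\mu^k_{t+1},\mu^k_{t+2},\dots)}V''_k$. By the Littlewood--Richardson rule, some
group $H_{p''}(b)$ of the spaces $V''_k$, with all $b_k\leq q$ and
$p''\geq p-\dim(U/U'')$, has a constituent $\kappa$ with
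$\kappa^k_1\leq\mu^k_{t+1}$. By (\ref{cas}),
$$p''\leq\Big(\sum_{s=1}^{d-2}\binom ds q^s+2dq^d\Big)\frac u{v^2}
\leq\big(2d(q+1)^d-3q\big)\frac u{v^2}.$$
Since $u/v^2\geq1$, the statement follows. \fine

\section{Recalls on kernel bundles and on Bott's theorem}

Let $M=M_X$ be the kernel of $U\otimes\OO\to L$ and put
$H^q_m(X)=H^q(X,\wedge^mM)$. There is an exact sequence
\begin{equation}\label{res}
0\to\wedge^mM\to\wedge^mU\otimes\OO\to\wedge^{m-1}U\otimes L\to\dots\to L^m\to0 ,
\end{equation}
and the $L^i$ with $i\geq0$ have no higher cohomology. Hence
$K_{p,q}=H^q_{p+q}(X)$. Note that $H^0_m(X)=0$ for $m>0$, and that for $d=1$ only
$H^0_0$ is nonzero.

Let $R_k$ be the kernel of $V_k\otimes\OO\to\OO(1)$ on $\PP(V_k)$. Let $X_k$ be the
product of the factors other than the $k$-th, $U_k=\bigotimes_{i\neq k}V_i$ and
$u_k=u/v_k$. The next two lemmas are the argument of \cite[\S3]{ORS}, keeping track
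of the partitions.

\begin{lemma}\label{bott}
Let $T$ be a vector space of dimension $\tau$ and let $0\leq m'\leq m$. If $S_\nu V_k$
occurs in $H^j(\PP(V_k),\wedge^{m-m'}(T\otimes R_k)(m'))$, then $\nu_{j+1}=m'+j$ and
$\nu_i\leq\tau-1$ for $i\leq j$. In particular
$$\tau v_k-m\geq j+(v_k-j)(\tau-m'-j).$$
\end{lemma}

{\em Proof.} The bundle is the sum of the $S_{\lambda'}T\otimes S_\lambda R_k(m')$ with
$|\lambda|=m-m'$ and $\lambda_1\leq\tau$. By Bott's theorem,
$\nu=(\lambda_1-1,\dots,\lambda_j-1,m'+j,\lambda_{j+1},\dots)$. Therefore
$m=|\nu|\leq j(\tau-1)+(v_k-j)(m'+j)$. \fine

\begin{lemma}\label{index}
Let $d\geq 2$ and let $\mu$ be a constituent of $H^q_m(X)$. For every $k$ there is $j$
with $0\leq j\leq\min(q,n_k)$ such that, for $m'=\mu^k_{j+1}-j$,
\begin{equation}\label{step}
H^{q-j}_{m'}(X_k)\neq0\qquad\mbox{and}\qquad u-m\geq j+(v_k-j)(u_k-m'-j).
\end{equation}
\end{lemma}

{\em Proof.} The sequence $0\to U_k\otimes R_k\to M\to M_{X_k}\boxtimes\OO(1)\to0$
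gives a filtration of $\wedge^mM$. By K\"unneth's formula, the cohomology of its
graded pieces consists of the groups
\begin{equation}\label{terms}
H^j\big(\PP(V_k),\wedge^{m-m'}(U_k\otimes R_k)(m')\big)\otimes H^i_{m'}(X_k),
\end{equation}
in total degree $i+j$. Apply Lemma \ref{bott}. \fine

We call any $j$ as in Lemma \ref{index} an {\em index of $\mu$ at $k$}. Observe that
$m\geq(j+1)(m'+j)$. By induction on $d$ we recover two facts from \cite{ORS}:
$H^q_m(X)=0$ if $q>n_2+\dots+n_d$, and $H^q_m(X)=0$ if $m<q(q+1)$. Finally,
$H^q_m(X)$ is a functor of the $V_i$, so it contains $H^q_m(X_k)$ as a direct
summand.

\section{Proof of Theorem \ref{large}}

\begin{notation}
$\bullet$ $v=v_d$ and $\beta=4(q+1)^2$.

$\bullet$ $(\star)$ denotes the following hypothesis: $d,q,n_d$ are as in Theorem
\ref{large}, and for every product $X'$ of at least $2$ and at most $d-1$ of the
factors and every $i\leq q$ we have $H^i_m(X')=0$ for $m>u'-\delta_i(X')$. Here $u'$
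is the analogue of $u$ for $X'$.
\end{notation}

If $n_d>q$, all the $q$-admissible triples have $I=\{1,\dots,d\}$. Putting
$w_i=v_i-t$, $w=w_d$ and $W=\prod w_i$, we have
\begin{equation}\label{form}
\delta(I,t,r)=t+W-r\Big(\frac Ww+w-r-1\Big),\qquad q=(d-1)t+r.
\end{equation}
For $d\geq2$ this gives $u-\delta_q\leq(dt+2r)u/v\leq2qu/v$. Applying this to $X_k$,
we see that under $(\star)$
\begin{equation}\label{short}
\mu^k_{j+1}\leq2qu/v^2\qquad\mbox{if $j$ is an index of $\mu$ at $k$.}
\end{equation}

The theorem rests on Proposition \ref{lap} and on three further propositions.

\begin{proposition}\label{nonvan}
Let the $n_i$ be arbitrary and let $(I,t,r)$ be $q$-admissible. Then
$H^q_m(X)\neq0$ for $m=u-\delta(I,t,r)$. If $n_d>q\geq1$, the same holds for all $m$
with $(q+1)^d\leq m\leq u-\delta(I,t,r)$.
\end{proposition}

\begin{proposition}\label{good}
Assume $(\star)$. If a constituent of $H^q_m(X)$ has, at some $k$, an index $j$ with
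$(d-1)j\geq q$, then $m\leq u-\delta_q$.
\end{proposition}

\begin{proposition}\label{many}
Assume $(\star)$, $d\geq q+3$ and $m\geq qu/v-\beta$. Then

a) every constituent of $H^q_m(X)$ has a positive index at some $k$;

b) the inclusions $U_l\otimes R_l\subset M$ induce an isomorphism
$$\bigoplus_{l=1}^dH^q(X,\wedge^m(U_l\otimes R_l))\longrightarrow H^q_m(X).$$
\end{proposition}

Let us first deduce the theorem from them.

\medskip

{\it Proof of Thm. \ref{large}.} We use induction on $d$, for all $q$ at once. The
bound on $n_d$ is inherited by fewer factors and by smaller $q$. For two factors
(\ref{form}) does not depend on $t$, and the statement is Theorem \ref{LPW}. So we
may assume $(\star)$. We already know that $K_{p,q}=0$ for $p<q^2$.

By induction $H^q_m(X_1)$, and hence $H^q_m(X)$, is nonzero for
$q(q+1)\leq m\leq u_1-\delta_q(X_1)$. Taking $t=0$ in (\ref{form}) shows that the last
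number is at least $v^{d-2}\geq(q+1)^d$. Prop. \ref{nonvan} covers the remaining
$m\leq u-\delta_q$.

Now suppose that $\mu$ is a constituent of $H^q_m(X)$ with $m>u-\delta_q$. Write
$q=(d-1)t+r$ with $1\leq r\leq d-1$. By Prop. \ref{good}, all the indices of $\mu$ are
at most $t$.

If $d\geq q+3$, then $t=0$ and $m>qu/v$, contrary to Prop. \ref{many} a).

If $d<q+3$, then $v>2d(q+1)^d$. By (\ref{short}) and Prop. \ref{lap},
$$m\leq u-W+(v-2q)u/v^2 .$$
On the other hand $W/w\geq(u/v)(1-(d-1)t/v)\geq(v-q)u/v^2$. Since $r\geq1$,
(\ref{form}) gives
$$u-\delta_q\geq u-W-t+(v-q)u/v^2\geq u-W+(v-2q)u/v^2,$$
a contradiction. \fine

It remains to prove the three propositions.

\medskip

{\it Proof of Prop. \ref{nonvan}.} Let $k=\max I$. Write $V_i=V'_i\oplus V''_i$, where
$\dim V'_i$ is $n_i$ for $i\notin I$, is $t$ for $i\in I-\{k\}$ and is $t+r$ for $i=k$.
Let $B=\prod\PP(V''_i)\subset X$ be the zero locus of the $V'_i$. Its codimension is
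$q+t$. Put $b_i=\dim\PP(V''_i)$ and $b=\dim B$; note that $b_1=n_1-t\geq r$. Let $K$ be
the kernel of $U\to U''=\bigotimes V''_i$, so that $M|_B=(K\otimes\OO)\oplus M_B$.

Let $F=\wedge^{m+t}M\otimes L^{-t}$. For $1\leq s\leq t$ the bundle $L^{-s}$ has no
cohomology. So the sequences
$$0\to\wedge^{m+s}M\otimes L^{-s}\to\wedge^{m+s}U\otimes L^{-s}\to
\wedge^{m+s-1}M\otimes L^{1-s}\to0$$
give $H^q_m(X)\cong H^{q+t}(X,F)$. The Koszul resolution of $\OO_B$ defines the Gysin
map
$$\gamma:H^0(B,F|_B\otimes\det N_{B/X})\to H^{q+t}(X,F).$$
Up to sign it is Serre dual to the restriction to $B$ of $H^b(F^*\otimes\omega_X)$. The
bundle $\det N_{B/X}\otimes L^{-t}$ is the pullback ${\cal A}$ of $\OO(r)$ from
$\PP(V''_k)$.

{\em Claim: if $m+t=\dim K+s$ with $s\geq0$, then $\gamma$ is injective on
$\det K\otimes H^0(B,\wedge^sM_B\otimes{\cal A})$.}

Put $h=u-1-m-t$ and ${\cal B}=\OO(t-n_1,\dots,t-n_d)$. As $\det M=L^{-1}$, we have
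$F^*\otimes\omega_X=\wedge^hM\otimes{\cal B}$. So the claim says that
$$H^b(X,\wedge^hM\otimes{\cal B})\to H^b(B,\wedge^hM_B\otimes{\cal B})$$
is onto. We have $H^c(B,{\cal B}\otimes L^{b-c})=0$ for $1\leq c\leq b$. Indeed the
factors with $i\notin I$ are points, and for $i\in I-\{k\}$ the degree on the $i$-th
factor is at least $-b_i$. So nonzero cohomology needs $c=b_k$ and $r>b-b_k$. This is
impossible, because $r\leq b_1$, and $r=0$ if $k=1$.

By (\ref{res}) on $B$, every class in the target therefore comes from a Koszul cycle
in $\wedge^{h-b}U''\otimes H^0(B,{\cal B}\otimes L^b)$. All the degrees $t-n_i+b$ are
nonnegative, since $b\geq n_1-t$. So the inclusions $V''_i\subset V_i$ lift this cycle
to a cycle on $X$. This proves the claim.

The space $H^0(B,\wedge^sM_B\otimes{\cal A})$ contains
$H^0(\PP(V''_k),\wedge^s(T\otimes R)(r))$, where $T=\bigotimes_{i\neq k}V''_i$ and $R$
is the kernel bundle of $\PP(V''_k)$. This is the sum of the
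$S_{\lambda'}T\otimes S_{(r,\lambda)}V''_k$ with $|\lambda|=s$ and $\lambda_1\leq r$.
Since $\dim T>r$, it is nonzero for $0\leq s\leq rb_k$. Hence $H^q_m(X)\neq0$ for
$$\dim K-t\leq m\leq\dim K-t+rb_k=u-\delta(I,t,r).$$

Suppose now $n_d>q\geq 1$. Choose bases of the $V'_i$ and $V''_i$, and let
$X_0\cong(\PP^q)^d$ be a coordinate subproduct of $X$ meeting $B$ transversally in a
nonempty $B_0$. Let $N\subset U$ be the space of forms vanishing on $X_0$. Then
$K=K_0\oplus(K\cap N)$, where $K_0$ is the analogue of $K$ for $(X_0,B_0)$. Choose
$0\neq\theta\in\det K_0$, $0\neq\eta\in\wedge^a(K\cap N)$, and a section $z$ of
${\cal A}$ which is nonzero on $B_0$. For $m+t=\dim K_0+a$ consider
$\gamma(\eta\wedge\theta\otimes z)$.

We have $M|_{X_0}=(N\otimes\OO)\oplus M_{X_0}$, and the Koszul resolution of $\OO_B$
restricts to that of $\OO_{B_0}$. So our class restricts on $X_0$ to
$\eta\otimes\gamma_0(\theta\otimes z)$, where $\gamma_0$ is the Gysin map of
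$(X_0,B_0)$. This is nonzero by the claim for $X_0$. Letting $a$ vary, we get
$H^q_m(X)\neq0$ for $\dim K_0-t\leq m\leq\dim K-t$. Finally
$\dim K_0<(q+1)^d$. \fine

{\it Proof of Prop. \ref{good}.} Choose $t,r$ with $(d-2)t+r=q-j$ which realize
$\delta_{q-j}(X_k)$; if $d=3$ we can and do take $r=0$. Put $b=j-t$. The hypothesis on
$j$ says that $(d-2)b\geq r$. Use $w_i,w,W$ as in (\ref{form}). Let $l$ be the largest
element of $\{1,\dots,d\}-\{k\}$, and put
$$P=W/(w_kw_l),\qquad\psi(x,c)=c\,(W/x+x-c-1).$$
By $(\star)$, the number $m'$ in (\ref{step}) satisfies
$u_k-m'\geq t+W/w_k-r(P+w_l-r-1)$. Substituting in (\ref{step}), we get
$$t+W-(u-m)\leq\psi(w_k,b)+\psi(w_l,r)+r\big((w_k-b-1)(w_l-r-1)-bP\big).$$
Since $q=(d-1)t+(b+r)$, by (\ref{form}) it is enough to bound the right side by
$$\psi(w,b+r)=\psi(w,b)+\psi(w,r)-2br.$$
We have $\psi(w_l,r)\leq\psi(w,r)$ and, since $d\in\{k,l\}$, also
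$\psi(w,b)-\psi(w_k,b)=b(w_k-w)(P-1)$. So it is enough to show
$$b(w_k-w)(P-1)+rb(P-2)\geq r(w_k-b-1)(w_l-r-1).$$
This is clear if $r=0$. If $r\geq1$, then $b\geq1$ and $d\geq4$, so $P\geq w_l^2$. The
right side is at most $r(w_k-w)(w_l-2)+r(w-2)(w_l-2)$. We conclude because
$r(w_l-2)\leq P-1$ and $(w-2)(w_l-2)\leq P-2$. \fine

{\it Proof of Prop. \ref{many}.} Here $v>8(q+1)^4$. Each $X_l$ has at least $q+2$
factors, so only $t=0$ occurs in its rows $i\leq q$. Hence by $(\star)$
\begin{equation}\label{tzero}
H^i_{m'}(X_l)\neq0,\ i\leq q\quad\Longrightarrow\quad m'\leq i(u_l/v+v).
\end{equation}
We argue by induction on $d$, in three steps.

\smallskip

\underline{Step 1: a) holds for $d=q+3$.} If all the indices are $0$, then
(\ref{short}) and Prop. \ref{lap} with $t=0$ give $m\leq(v-1)u/v^2<qu/v-\beta$.

\smallskip

\underline{Step 2: a) implies b).} Say that $\mu$ has {\em type $l$} if
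$\mu^l_q\geq u/v-u/v^2$.

Let $\mu$ be a constituent of $H^q_m(X)$ with an index $j\geq1$ at $l$. If $j<q$, then
$d\geq5$ and $u_l/v\geq v^3$. In this case (\ref{step}) and (\ref{tzero}) give
$$m\leq\frac{qu}v-j(v_l-v+q-j)\frac{u_l}v+qvv_l\leq\frac{qu}v-(v-q)vv_l
<\frac{qu}v-\beta,$$
which is excluded. So $j=q$, $m'=0$ and $\mu^l_{q+1}=q$. The same computation shows
that $\mu$ occurs in no term (\ref{terms}) for $l$ of total degree $q$ with $0<j<q$.
From the terms with $j=0$ and $j=q$ we see that $\mu^l_1\leq u_l\leq u/v$. Since
$v_l\leq u/v^3$,
$$\mu^l_q\geq m-(q-1)u/v-qv_l\geq u/v-u/v^2 .$$
Thus $\mu$ has type $l$. By Lemma \ref{bott}, the last estimate also shows that every
constituent of $H^q(\wedge^m(U_l\otimes R_l))$ has type $l$.

Let $\mu$ be any tuple of type $l$. It occurs in no term (\ref{terms}) for $l$ with
$m'>0$ and $i+j\leq q$. Indeed, for $j=q$ we have $H^0_{m'}(X_l)=0$, and for $j<q$ the
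number $m'=\mu^l_{j+1}-j$ is too large for (\ref{tzero}). Therefore
$H^q(\wedge^m(U_l\otimes R_l))\to H^q_m(X)$ is an isomorphism on the $\mu$-isotypic
parts.

It remains to check that a constituent $\mu$ of $H^q_m(X)$ cannot have two types
$l\neq l'$. By Lemma \ref{bott}, $m\leq q(u_l+v_l)\leq q(u/v+v)$. Moreover $\mu$ is a
weight of $\wedge^{m-q}U\otimes G_q$, and at most $q^2u/v^2$ basis vectors $x_I$ of $U$
have both $i_l\leq q$ and $i_{l'}\leq q$. So two types would give
$$2q\Big(\frac uv-\frac u{v^2}\Big)\leq\sum_{i\leq q}(\mu^l_i+\mu^{l'}_i)
\leq m+q+\frac{q^2u}{v^2}.$$
This forces $v\leq q+3$, which is false.

\smallskip

\underline{Step 3: if $d>q+3$, then b) for $X_1$ implies a) for $X$.} Suppose that all
the indices of a constituent $\mu$ are $0$. Put $m_j=\mu^1_{j+1}-j$. By (\ref{tzero}),
$\mu^1_1\leq qu_1/v+qv$. Since $(v_1-q-1)\mu^1_{q+2}\geq m-(q+1)\mu^1_1$, for
$j\leq q+1$ we get
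$$m_j\geq\frac{qu_1}v-\frac{\beta+q(q+1)v}{v-q-1}-(q+1)\geq\frac{qu_1}v-\beta .$$
By (\ref{tzero}), $H^i_{m_j}(X_1)=0$ for $i<q$ and $j\leq q+1$.

Consider the $\mu$-isotypic part of the spectral sequence with terms (\ref{terms}) for
$k=1$. There $m'=m_j$, and the differentials decrease $m'$, hence increase $j$. In
total degree at most $q$ only the term $(j,i)=(0,q)$ can be nonzero. In total degree
$q+1$ only $(0,q+1)$ and $(1,q)$ can be nonzero. So the $\mu$-isotypic part of
$H^q_m(X)$ is the kernel of the differential from $(0,q)$ to $(1,q)$.

For $l\neq1$ let $T_l=\bigotimes_{i\neq1,l}V_i$ and
$N_l=T_l\otimes M_{\PP(V_1)\times\PP(V_l)}\subset M$. The sequence
$$0\to U_1\otimes R_1\to N_l\to(T_l\otimes R_l)\boxtimes\OO(1)\to0$$
gives a similar spectral sequence for $\wedge^mN_l$, with
$H^i(X_1,\wedge^{m'}(T_l\otimes R_l))$ in place of $H^i_{m'}(X_1)$. By Lemma
\ref{bott} these groups also vanish for $m'>i(u_1/v+v)$, so we have the same
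description as a kernel. By b) for $X_1$, the filtered map
$\bigoplus_{l\neq1}\wedge^mN_l\to\wedge^mM$ is an isomorphism on the terms $(0,q)$ and
$(1,q)$. Hence $\mu$ is a constituent of $H^q(X,\wedge^mN_l)$ for some $l$.

The positive exterior powers of the kernel bundle of $\PP(T_l)$ have no cohomology, so
$$H^q(X,\wedge^mN_l)=H^q_m\big(\PP(T_l)\times\PP(V_1)\times\PP(V_l)\big).$$
The right side thus has a constituent $(\nu,\mu^1,\mu^l)$. By Cauchy's formula
$\nu_1\leq v_1v_l\leq u/v^2$, and by (\ref{short}) $\mu^1_1,\mu^l_1\leq2qu/v^2$. Now
Prop. \ref{lap}, for three factors and $t=0$, gives
$m\leq6(q+1)^3u/v^2<qu/v-\beta$, a contradiction. \fine

\section{Proof of Theorem \ref{finite}}

\begin{notation}
$\bullet$ For $1\leq s<d$, let $Z=\PP(V_{s+1})\times\dots\times\PP(V_d)$ and
$z=\dim Z$. The symbols $U_Z$, $u_Z$, $L_Z$, $G_Z$ refer to $Z$.

$\bullet$ For $0\leq c\leq z$, $g(c)$ is the minimum of $\prod_{k>s}(b_k+1)$ over the
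integers $0\leq b_k\leq n_k$ with $\sum b_k=c$. A tuple $b$ attaining it is called
$c$-minimal.
\end{notation}

The function $g$ is strictly increasing. We need three lemmas on $Z$.

\begin{lemma}\label{min}
A $c$-minimal tuple has at most one $k$ with $0<b_k<n_k$. For this $k$ we have
$n_k\leq n_l$ whenever $b_l>0$.
\end{lemma}

\begin{lemma}\label{span}
Let $T\subset Z$ be an irreducible subvariety of dimension $c$ and let
$\langle T\rangle\subset U_Z^*$ be the span of its cone. Then
$\dim\langle T\rangle\geq g(c)$. If equality holds, then
$\langle T\rangle=\bigotimes A_k$ with $A_k\subset V_k^*$, $\dim A_k=b_k+1$ and $b$
$c$-minimal.
\end{lemma}

\begin{lemma}\label{long}
Let $1\leq q<z$ and $\rho=u_Z-g(z-q)$. There is a constant $C=C(Z,q)$ with the
following property. If $\lambda_1\leq a$, $|\lambda|\geq\rho a$ and $\mu$ is a
constituent of $H^q(Z,S_\lambda M_Z)$, then for some $(z-q)$-minimal $b$
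$$\mu^k_i\geq au_Z/v_k-C\qquad\mbox{for all $k>s$ and $1\leq i\leq n_k-b_k$.}$$
\end{lemma}

{\it Proof of Thm. \ref{finite}.} Part a) is contained in Prop. \ref{nonvan}. We prove
b) by induction on $d$; the cases $d=1$ and $q=0$ are clear.

Suppose there are infinitely many exceptions. We can find a sequence of them in which
$n_1,\dots,n_s\to\infty$, with $s\geq1$, and the other $n_i$ are constant. By Theorems
\ref{LPW} and \ref{large}, $s<d$. Write $X=Y\times Z$ and $a=v_1\cdots v_s$. All the
statements below refer to sufficiently late terms of the sequence. For each term choose
a constituent $\mu$ of some $H^q_m(X)$ with $u-m<\delta_q$.

First, {\em for $k>s$ the number $n_k$ is not an index of $\mu$ at $k$.} Otherwise
(\ref{step}) and the induction hypothesis would give
$$u-m\geq u_k-m'\geq\delta_{q-n_k}(X_k)\geq\delta_q(X),$$
because a $(q-n_k)$-admissible triple for $X_k$ is $q$-admissible for $X$.

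Next, the sequence $0\to U_Y\otimes M_Z\to M\to M_Y\boxtimes L_Z\to0$ shows that $\mu$
occurs in a group
\begin{equation}\label{block}
H^i_{m_s}(Y)\otimes H^{q-i}\big(Z,\wedge^{m-m_s}(U_Y\otimes M_Z)\otimes L_Z^{m_s}\big).
\end{equation}
By Theorems \ref{LPW} and \ref{large}, $m_s=o(a)$; if $s=1$, then $m_s=0$. The bundle
$U_Y\otimes M_Z$ has a filtration with quotients
$V_1\otimes\dots\otimes V_{k-1}\otimes R_k$ for $k>s$, each twisted by $\OO(1)$ on the
factors after the $k$-th. So there are $m_s\leq m_{s+1}\leq\dots\leq m_d=m$ and
$j_k\leq n_k$ with $\sum j_k=q-i$ such that
$$H^{j_k}\big(\PP(V_k),\wedge^{m_k-m_{k-1}}(V_1\otimes\dots\otimes V_{k-1}\otimes R_k)
(m_{k-1})\big)\neq0\qquad(k>s).$$
Repeated use of Lemma \ref{bott} gives
\begin{equation}\label{lead}
u-m\geq(a-m_s)\prod_{k>s}(v_k-j_k)-O(1)\geq a\,g(z-q+i)-o(a).
\end{equation}
The same argument applies to $X_k$ for $k>s$. So the numbers $m'$ in (\ref{step})
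satisfy
\begin{equation}\label{gap}
u_k-m'\geq a-o(a).
\end{equation}

\underline{Case $q\geq z$.} The triple $(\{1,\dots,s\},0,q-z)$ is $q$-admissible; note
that $q=z$ if $s=1$. So $\delta_q\leq a$. But an index $j$ of $\mu$ at $d$ is less than
$n_d$, so (\ref{step}) and (\ref{gap}) give $u-m\geq2a-o(a)$, a contradiction.

\smallskip

\underline{Case $q<z$.} By Lemma \ref{min}, after permuting factors of equal dimension,
a $(z-q)$-minimal $b$ gives a $q$-admissible triple with $t=0$ and
$I=\{1,\dots,s\}\cup\{k: b_k>0\}$. This shows that $\delta_q\leq a\,g(z-q)$. By
(\ref{lead}) we must have $i=0$ in (\ref{block}), and hence $m_s=0$. By Cauchy's formula
$(\mu^k)_{k>s}$ is a constituent of some $H^q(Z,S_\lambda M_Z)$ with $\lambda_1\leq a$
and $|\lambda|=m>\rho a$.

Take $b$ as in Lemma \ref{long}; note that $au_Z/v_k=u_k$. If $j$ is an index of $\mu$
at $k>s$, then $\mu^k_{j+1}\leq u_k-a+o(a)$ by (\ref{gap}). Hence $j\geq n_k-b_k$. As
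$j\neq n_k$, no $b_k$ is zero. By Lemma \ref{min} there is exactly one $k$ with
$b_k<n_k$, and it satisfies $n_k-b_k=q$ and $n_k=n_d$. At this $k$ we have $j=q$ and
$m'=0$. So (\ref{step}) gives
$$u-m\geq q+(v_d-q)(u_d-q)=\delta(\{1,\dots,d\},0,q)\geq\delta_q,$$
a contradiction. \fine

We finish with the proofs of the lemmas.

\medskip

{\it Proof of Lemma \ref{min}.} If $n_k>b_k\geq b_l>0$ with $k\neq l$, moving one unit
from $b_l$ to $b_k$ decreases the product. This proves the first statement. Suppose
now $0<b_k<n_k$ and $b_l=n_l<n_k$. If $b_k\geq b_l$ the same move applies. If $b_k<b_l$,
exchanging $b_k$ and $b_l$ gives a minimal tuple which contradicts the first statement.
\fine

{\it Proof of Lemma \ref{span}.} We use induction on the number of factors, the case of
no factor being trivial. Let $T'$ be the image of $T$ in the first factor of $Z$, let
$c'=\dim T'$, and let $g'$ be the function $g$ of the other factors. For $x$ in a dense
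open subset of $T'$, the fibre $T_x$ has pure dimension $c-c'$, and
$\langle T_x\rangle$ has constant dimension $\sigma\geq g'(c-c')$. Choose points $x_i$
of this subset which give a basis of $\langle T'\rangle$. Then $\langle T\rangle$
contains $\bigoplus x_i\otimes\langle T_{x_i}\rangle$, so
$$\dim\langle T\rangle\geq(c'+1)\,g'(c-c')\geq g(c).$$
In case of equality, $\dim\langle T'\rangle=c'+1$, $\sigma=g'(c-c')$, and
$\langle T\rangle$ is that direct sum. A general $x\in T'$ has all its coordinates in
the basis $x_i$ nonzero. From $x\otimes\langle T_x\rangle\subset\langle T\rangle$ we get
$\langle T_x\rangle=\langle T_{x_i}\rangle$ for all $i$. So
$\langle T\rangle=\langle T'\rangle\otimes\langle T_x\rangle$, and we apply the induction
hypothesis to a component of $T_x$. \fine

{\it Proof of Lemma \ref{long}.} Let $\Gamma=\prod_{k>s}GL(V_k)$ and let $Q$ be a vector
space of dimension $u_Z$. Put
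$${\cal H}=H^q(Z,\Sym(M_Z\otimes Q))=\bigoplus_\lambda H^q(Z,S_\lambda M_Z)\otimes
S_\lambda Q.$$
The bundle $\Sym^n(M_Z\otimes Q)$ has a right resolution with terms
$\Sym^{n-i}(U_Z\otimes Q)\otimes\wedge^iQ\otimes L_Z^i$, which have no higher cohomology.
Let $A$ be the ring of polynomial functions on $U_Z\otimes Q$. Then the graded dual
${\cal H}^*$ is the $q$-th homology of a complex of finite free $A$-modules
$A\otimes(\wedge^iQ\otimes(G_Z)_i)^*$. In particular it is finitely generated.

For $\varphi\in U_Z\otimes Q$ let $f_\varphi\subset U_Z$ be the image of $Q^*$. The fibre
of our complex at $\varphi$ is dual to a graded piece of the Koszul cochain complex
$(\wedge Q\otimes G_Z,\ \varphi\wedge)$. The ring $G_Z$ is Cohen--Macaulay, so this
complex is exact in cohomological degrees less than the height of the ideal
$(f_\varphi)$; see \cite[\S1.6]{BH}. Hence ${\cal H}^*$ is supported on the closed cone
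$\Sigma$ of those $\varphi$ for which the zero locus of $f_\varphi$ in $Z$ has dimension
at least $z-q$.

Filter ${\cal H}^*$ by the powers of the ideal of $\Sigma$. The filtration is finite, and
its graded module is a quotient of $F\otimes{\bf C}[\Sigma]$ for a finite dimensional
representation $F$ of $GL(Q)\times\Gamma$. The dual of ${\bf C}[\Sigma]_n$ is the span
of the $\varphi^n\in\Sym^n(f_\varphi\otimes Q)$ with $\varphi\in\Sigma$. Therefore
$(\lambda,\mu)$ differs by a weight of $F^*$ from a pair $(\bar\lambda,\bar\mu)$ such that
$\bar\mu$ is a constituent of
$$\sum_{\varphi\in\Sigma}S_{\bar\lambda}(f_\varphi)\subset S_{\bar\lambda}U_Z .$$

By Lemma \ref{span}, $\dim f_\varphi\leq\rho$ on $\Sigma$. So $\bar\lambda$ has at most
$\rho$ rows, and
$$\bar\lambda_\rho\geq|\bar\lambda|-(\rho-1)\bar\lambda_1\geq a-O(1).$$
For bounded $a$ the statement is trivial, so we may suppose $\bar\lambda_\rho>0$. Then
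only the $f_\varphi$ of dimension $\rho$ contribute. By Lemma \ref{span}, each of them is
a $\Gamma$-translate of a space $K_b$, where $b$ is $(z-q)$-minimal and $K_b$ is spanned
by the $x_I$ with $i_k\leq n_k-b_k$ for some $k$.

So for some $b$ there is an equivariant map
$S_{\bar\lambda}U_Z\to\bigotimes S_{\bar\mu^k}V_k$ which is nonzero on
$S_{\bar\lambda}K_b$. Since $K_b$ is stable under the Borel subgroup, the image of
$S_{\bar\lambda}K_b$ contains the highest weight vector. Thus $\bar\mu$ is a weight of
$S_{\bar\lambda}K_b$. This space is the tensor product of
$(\det K_b)^{\bar\lambda_\rho}$ with a Schur module of $K_b$. Hence
$\bar\mu^k_i\geq\bar\lambda_\rho\,u_Z/v_k$ for $i\leq n_k-b_k$, and the lemma follows.
\fine

\smallskip

{\bf 2020 Mathematics Subject Classification:} 13D02, 14M25.

{\bf Key words:} Betti tables, Koszul cohomology, Segre varieties.

\end{document}
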